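\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newcommand{\E}{\mathrm{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\ind}{\perp\!\!\!\!\perp}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title{Crossing the collider: False discovery rate control when the selection probability is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Roughly one in twenty people invited to the UK Biobank took part, and participation depends both on genetic variants and on the traits under study \cite{schoeler}. A variant that has nothing to do with a trait can therefore be associated with it among participants. The same collider bias affects secondary phenotypes in case-control studies, and dealing with it is a recognized open problem in human genetics \cite{brandes}.

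Zhao et al.\ \cite{zhao} showed that knockoffs control the false discovery rate (FDR) in such samples, provided they are generated from the covariate distribution tilted by the selection probability. That probability is a function of the trait and of every variant in the genome, and people who decline to participate are not genotyped. Zhao et al.\ plug in an estimate and leave open how much its errors matter. They also note that a separate tilted distribution is needed for each value of the response, which makes continuous traits costly to analyze.

We show that the selection probability need not be known or estimated. It is enough that each null variant pushes selection in one direction, and even the direction may be unknown. Under this condition, a new filter built on ordinary knockoffs controls the FDR in finite samples. We then determine which variables can be discovered by any method, and how much power is lost by not knowing the selection probability. In a large part of the sparse regime, none is lost to first order.

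\subsection{Problem setting}

In the population $\prob$, the covariates $X\in\mathbb{R}^p$ have a known law $\prob_X$, and the response has an arbitrary conditional density $f(y\mid x)$ with respect to a $\sigma$-finite measure $\lambda$. The hypotheses of interest are
\begin{equation}\label{eq:null}
H_{0j}:\ X_j\ind Y\mid X_{-j}\quad\text{under }\prob .
\end{equation}
Thus $j$ is null when $f(y\mid x)$ can be taken not to depend on $x_j$. We see $n$ independent observations, of which the $i$th has density
\begin{equation}\label{eq:ell}
\ell_i(x,y)\propto f(y\mid x)\,s_i(x,y)
\end{equation}
with respect to $\prob_X\otimes\lambda$. The functions $s_i$ are unknown. Each observation also carries a known orientation $o_i\in\{-1,1\}$.

In a \emph{selected sample}, all observations have the law $\law=\prob(\,\cdot\mid S=1)$, so that $s_i=s=\prob(S=1\mid X=x,Y=y)$, and we put $o_i=1$. Negative orientations will be used for the controls of a case-control study.

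\begin{assumption}[Monotone selection]\label{as:mono}
For every null $j$ there is an unknown sign $\sigma_j$ such that $\sigma_jo_is_i(x,y)$ is nondecreasing in $x_j$, for all $i$, $x_{-j}$ and $y$.
\end{assumption}

The assumption holds whenever $s(x,y)=\phi(\gamma^\top x+m(y))$ with $\phi$ monotone. This includes logistic, probit and liability-threshold selection, with $\phi$, $m$ and $\gamma$ all unknown and with no restriction on the size or sparsity of $\gamma$. It also allows selection to depend on unmeasured traits $U$, if $\prob(S=1\mid X,Y,U)$ is monotone in each null $X_j$ and $X_j\ind(Y,U)\mid X_{-j}$. It excludes a null variant that encourages participation in some people and discourages it in others.

\subsection{Prior work}

Most corrections for collider bias rest on a model for selection. Examples are Heckman's method \cite{heckman}, retrospective likelihoods \cite{linzeng} and inverse probability weighting \cite{schoeler}; see \cite{barry} for a recent review. The weighted permutation test of \cite{tenzer} and the tilted knockoffs of \cite{zhao} are exact when the selection probability is known.

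Other work on model-X knockoffs \cite{candes} covers different situations. The robustness bound of \cite{bcs} applies to an estimated tilt, but is informative only when the log-likelihood error for each null variable, summed over all observations, is small. The case in which the response is the disease status itself is treated in \cite{bccase}. The multi-environment filter \cite{li} can remove selection bias, given several samples in which different variables drive selection.

Monotone selection is a familiar assumption for a single randomized treatment \cite{lee}, where it has been combined with randomization tests \cite{lisheng,changyu}. The inequality in Section~\ref{sec:crossing} is a relative of the testable implications of monotonicity in \cite{balke,kitagawa}, and its violation is a qualitative interaction in the sense of \cite{gail}. We know of no earlier use of monotone selection for conditional variable selection with FDR control.

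Our filter borrows several devices. Products of knockoff signs appear in \cite{dai,li}, for null hypotheses under which at least one sign is a fair coin. In our problem both signs can be biased. Hiding part of the data from the analyst follows \cite{adapt,gablenz}, ranking on a training subsample follows \cite{wasserman}, and the last step of the FDR proof is the leave-one-out argument of \cite{bcs}. The power analysis uses the rare and weak signal regime of \cite{jijin} and a criterion close to that of \cite{ariascastro}.

\subsection{Summary of contribution and paper outline}

Section~\ref{sec:methods} introduces the \emph{crossing filter}. Under Assumption~\ref{as:mono} it controls the FDR for every $n$ and $p$, every response model and every dependence among the covariates (Theorem~\ref{thm:fdr}). It uses one set of untilted knockoffs, handles continuous responses directly, and lets any learning algorithm rank the variables.

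Section~\ref{sec:power} shows that the filter reaches the limits of the problem. For discrete data, it can recover exactly the variables that a valid method can hope to certify (Theorem~\ref{thm:id}). For sparse generalized linear models with independent covariates, it attains the sharp minimax threshold over all monotone selection mechanisms (Theorem~\ref{thm:minimax}). With $k$ signals and a response that is symmetric in the sample, this threshold equals the one for a known mechanism when $n^2\le pk$. For larger $n\le p$ it is at most twice as high. Without monotonicity, no method has nontrivial worst-case power. The proofs are in the Appendix.

\section{Methods}\label{sec:methods}

\subsection{Crossing variables}\label{sec:crossing}

Suppose that an allele raises the chance of participation and has no effect on the trait. Compared with the population, it is then enriched among participants at every value of the trait. The enrichment may vary with the trait, which is what produces collider bias, but it never turns into depletion. An allele that raises the trait tends to be enriched at high values and depleted at low values.

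Formally, we call $j$ \emph{non-crossing} if, for some sign $\sigma_j$ and some versions of the densities, $\sigma_jo_i\ell_i(x,y)$ is nondecreasing in $x_j$ for all $i$, $x_{-j}$ and $y$. Otherwise $j$ is \emph{crossing}. For a null $j$, the first factor in \eqref{eq:ell} does not involve $x_j$. Hence, under Assumption~\ref{as:mono}, \emph{every null variable is non-crossing}.

The converse holds in two important cases.
\begin{enumerate}[a)]
\item If $s$ is positive and does not depend on $x_j$, then $j$ crosses whenever it is non-null. A density $f(\cdot\mid x)$ that is monotone in $x_j$ at every $y$ must be constant in $x_j$, since it integrates to one.
\item In a Gaussian linear model with logistic selection, every non-null variable crosses, however strongly it affects selection. Changing $x_j$ changes $\log f$ by a nonconstant affine function of $y$, and $\log s$ by an amount bounded in $y$.
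\end{enumerate}

\subsection{The crossing filter}

Fix in advance a set $\mathcal T$ of training observations, which may be empty. The filter has four steps.

\begin{enumerate}[a)]
\item \emph{Sample ordinary knockoffs.} Draw $\tilde X_i$ given $X_i$, independently across $i$ and without using the responses. The mechanism must be valid for $\prob_X$: if $X\sim\prob_X$, the law of $(X,\tilde X)$ is unchanged by swapping any $X_j$ with $\tilde X_j$. Put
\[
\varepsilon_{ij}=o_i\sign(X_{ij}-\tilde X_{ij})\in\{-1,0,1\}.
\]
Let $M$ consist of the responses, the unordered pairs $\{X_{ij},\tilde X_{ij}\}$, and the complete training observations.

\item \emph{Form two groups.} Using $M$ in any way, choose for each $j$ two disjoint sets $G_j^1,G_j^2$ of observations outside $\mathcal T$. Put $A_j^g=\sum_{i\in G_j^g}\varepsilon_{ij}$ for $g=1,2$.

\item \emph{Hide the surplus.} Independently for each $j$ and $g$, draw a uniformly random subset $F_j^g$ of size $|A_j^g|$ from $\{i\in G_j^g:\varepsilon_{ij}=\sign A_j^g\}$. The remaining signs in the group sum to zero. Let $\mathcal D$ consist of $M$, the sets $F_j^g$, and all $\varepsilon_{ij}$ with $i\notin F_j^1\cup F_j^2$. Compute scores $T_1,\dots,T_p\ge0$ from $\mathcal D$ in any way.

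\item \emph{Filter.} Put $W_j=-\sign(A_j^1)\sign(A_j^2)\,T_j$, and select $\hat S=\{j:W_j\ge\tau\}$, where
\begin{equation}\label{eq:tau}
\tau=\min\Big\{t\in\{|W_1|,\dots,|W_p|\}\setminus\{0\}:\ \frac{1+\#\{j:W_j\le-t\}}{\#\{j:W_j\ge t\}\vee1}\le q\Big\}
\end{equation}
and $\min\emptyset=\infty$.
\end{enumerate}

A simple choice is to group the observations by high and low response and take $T_j=|A_j^1|+|A_j^2|$. Much more is allowed, because $\mathcal D$ reveals the entire data set except for two bits per variable, the signs of $A_j^1$ and $A_j^2$. A working model for selection may be used to form the scores, and its errors affect only power.

Under selection, the signs $\varepsilon_{ij}$ of a null variable have unknown and unequal biases, and they are dependent across variables. Step c) reduces them to two conditionally independent coins that lean the same way. Such coins agree at least as often as they disagree.

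\begin{lemma}\label{lem:coin}
If $j$ is non-crossing, then almost surely
\[
\Pr(W_j>0\mid\mathcal D,W_{-j})\le\Pr(W_j<0\mid\mathcal D,W_{-j}).
\]
\end{lemma}

\begin{theorem}\label{thm:fdr}
Let $\mathcal C$ be the set of crossing variables. For all $n$ and $p$, and every choice of knockoffs, groups and scores,
\begin{equation}\label{eq:fdr}
\E\left[\frac{|\hat S\setminus\mathcal C|}{|\hat S|\vee1}\right]\le q .
\end{equation}
In particular, under Assumption~\ref{as:mono}, the crossing filter controls the FDR for the population hypotheses \eqref{eq:null} at level $q$.
\end{theorem}

\subsection{The crossing filter and case-control studies}

Let $D$ denote disease status, let $Y$ be a secondary phenotype, and write $\pi(x,y)=\prob(D=1\mid X=x,Y=y)$.

\begin{proposition}\label{prop:cc}
Suppose that, for each null $j$, the risk $\pi$ is either nondecreasing or nonincreasing in $x_j$. Put $o_i=1$ for cases and $o_i=-1$ for controls. Then the crossing filter controls the FDR at level $q$.
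\end{proposition}
\begin{proof}
Given the statuses, \eqref{eq:ell} holds with $s_i=\pi$ for cases and $s_i=1-\pi$ for controls. Thus $o_is_i$ equals $\pi$ or $\pi-1$, and Assumption~\ref{as:mono} holds.
\end{proof}

This covers logistic disease models of any dimension, and neither their coefficients nor the prevalence is needed. A natural first group consists of the cases with high $Y$ and the controls with low $Y$, with the other observations forming the second.

\section{Power of the crossing filter}\label{sec:power}

This section concerns selected samples, so we write $\ell$ and $s$ for $\ell_i$ and $s_i$.

\subsection{Which variables can be discovered?}

The filter treats a non-crossing variable as null even if it affects the response. Every valid method must do the same.

\begin{theorem}\label{thm:id}
Suppose that $Y$ and each $X_j$ take values in finite sets with at least two elements, and that $\prob_X$ and $\law$ give positive mass to all combinations of values.
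\begin{enumerate}[a)]
\item Suppose a procedure controls the FDR at level $q$ for all response models and selection probabilities satisfying Assumption~\ref{as:mono}. Then it satisfies \eqref{eq:fdr} under $\law$.
\item There is a crossing filter, not depending on $\law$, for which $\Pr(\hat S=\mathcal C)\to1$ as $n\to\infty$ whenever $|\mathcal C|\ge1/q$.
\end{enumerate}
\end{theorem}

The condition $|\mathcal C|\ge1/q$ is the usual one imposed by the threshold \eqref{eq:tau}.

\subsection{The price of not knowing the selection probability}\label{sec:price}

We now let $p\to\infty$. The covariates $X_j$ are i.i.d.\ from a fixed bounded law with mean zero and variance one, such as that of a standardized genotype. The response follows the generalized linear model
\[
f(y\mid x)=\exp\{y\,\beta^\top x-\psi(\beta^\top x)\},\qquad \psi(t)=\log\int e^{ty}\,d\lambda(y),
\]
where $\lambda$ is a fixed probability measure with mean zero and $\psi''$ is bounded. This includes Gaussian linear and logistic regression, with the response centered at its population mean under $\beta=0$.

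For fixed $0<\kappa<\nu\le1$ and $r>0$, put
\[
n=\lfloor p^\nu\rfloor,\qquad k=p^\kappa,\qquad b=\sqrt{2r\log p/n}.
\]
The coefficients $\beta_j$ are independent, equal to $b$ and $-b$ with probability $k/(2p)$ each, and zero otherwise. Write $\mathcal H_1=\{j:\beta_j\ne0\}$.

To describe selection, fix a function $s_0(y)\ge0$ with $\sup s_0<1$. Let $\mathcal S$ be the class of all measurable $s$ with values in $[0,1]$ such that $\E\,s(X,y)=s_0(y)$ for every $y$. Let $\mathcal S_{\rm mon}$ consist of those that are, for each $j$, either nondecreasing or nonincreasing in $x_j$. Only the average participation rate at each $y$ is fixed. A member of $\mathcal S_{\rm mon}$ may depend on all $p$ covariates, be discontinuous, and have interactions of any order.

With $w_1(y)=\max(y,0)$ and $w_2(y)=\max(-y,0)$, define
\[
\alpha=\int s_0\,d\lambda,\qquad I_g=\frac1\alpha\int w_g^2\,s_0\,d\lambda,\qquad I=I_1+I_2,\qquad I_{\min}=\min(I_1,I_2).
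\]
We assume that $\alpha$, $I_1$ and $I_2$ are positive. The numbers $I_1$ and $I_2$ measure the information carried by high and low responses.

Let $\mathrm{Power}(s)=\E[|\hat S\cap\mathcal H_1|/(|\mathcal H_1|\vee1)]$. This expectation, like the one defining $\mathrm{FDR}(s)$, includes the draw of $\beta$. Fix $q\in(0,1)$. We say that discovery is \emph{achievable} over a class if some procedure has FDR at most $q$ for every $\beta$ and every $s$ in the class, and $\inf_s\mathrm{Power}(s)\to1$. It is \emph{impossible} if every procedure satisfies
\[
\limsup_{p\to\infty}\ \inf_s\,\{\mathrm{Power}(s)-\mathrm{FDR}(s)\}\le0 .
\]
In that case nothing improves on ignoring the data and selecting all variables with probability $q$.

We use the following crossing filter. The knockoffs are independent copies of the covariates. The training set contains all but $n'=\lceil n/\sqrt{\log p}\,\rceil$ observations, and the others are grouped according to $Y_i>0$ or $Y_i<0$. From the training set, compute
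\[
Z_j^g=\frac{\sum_{i\in\mathcal T}X_{ij}w_g(Y_i)}{\{\sum_{i\in\mathcal T}w_g(Y_i)^2\}^{1/2}},\qquad
U_j=(Z_j^1)^2+(Z_j^2)^2,\qquad V_j=\one\{Z_j^1Z_j^2<0\}\min_g(Z_j^g)^2 ,
\]
with $0/0=0$. The scores are
\begin{equation}\label{eq:score}
T_j=\min\{e^{U_j/2}/p,\ e^{V_j/2}/n\}.
\end{equation}
They involve none of $s$, $s_0$, $r$ and $\kappa$.

\begin{theorem}\label{thm:minimax}
Let
\[
r_0=\frac{1-\kappa}{I},\qquad r_1=\max\Big\{\frac{1-\kappa}{I},\ \frac{\nu-\kappa}{I_{\min}}\Big\}.
\]
\begin{enumerate}[a)]
\item If $s\in\mathcal S_{\rm mon}$ is known, discovery is achievable for $r>r_0$ and impossible for $r<r_0$.
\item If $s\in\mathcal S_{\rm mon}$ is unknown, discovery is achievable for $r>r_1$, by the crossing filter with scores \eqref{eq:score}, and impossible for $r<r_1$.
\item If $s\in\mathcal S$ is unknown, discovery is impossible for every $r$.
\end{enumerate}
\end{theorem}

The first term of $r_1$ is the cost of finding $k$ signals among $p$ variables. The second is the cost of collider bias. Because $s$ is bounded, it can give at most about $n$ null variables a shift as large as that of a signal. Because it is monotone, these variables can imitate a signal at high responses or at low responses, but not at both. We must therefore find $k$ signals among $n$ imitations, using information $I_{\min}$.

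When $I_1=I_2$, the threshold is $r_1=\max\{1-\kappa,\,2(\nu-\kappa)\}/I$. It equals $r_0$ exactly when $2\nu\le1+\kappa$, which is the condition $n^2\le pk$ at the level of exponents. In this range, knowing the selection probability brings no first-order gain to any method, including tilted knockoffs. Beyond it, $r_1/r_0$ grows linearly in $\nu$ and reaches two at $n=p$.

\section{Discussion}

Controlled variable selection under collider bias does not require a model for selection. Monotonicity suffices, and Theorem~\ref{thm:minimax} shows that it cannot simply be dropped.

The results have three limitations. First, like tilted knockoffs, the filter needs the population law of the covariates. This law should come from outside the biased sample, since the method relies on the direction of departures from it. Second, a real effect that is dominated by selection in every group of observations cannot be found. Theorem~\ref{thm:id} shows that this is unavoidable in a selected sample under Assumption~\ref{as:mono}, although a known prevalence or a correct parametric model can identify more. Third, FDR control holds under arbitrary dependence, but the sharp thresholds are proved for independent covariates in a selected sample. Their counterparts under linkage disequilibrium and for case-control designs remain open, and we have not studied the filter's power numerically.

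\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:coin}}

Let $\prob_{X,\tilde X}$ be the law of $(X,\tilde X)$ when $X\sim\prob_X$. It is invariant under all swaps, so under it all orderings of the pairs $\{X_l,\tilde X_l\}$ are equally likely given the unordered pairs. The triple $(X_i,\tilde X_i,Y_i)$ has density $\ell_i(x,y)$ with respect to $\prob_{X,\tilde X}\otimes\lambda$. Given $Y_i$ and the unordered pairs, an ordering therefore has probability proportional to $\ell_i(x,Y_i)$, where $x$ is the vector it designates as the original.

Let $\mathcal G$ be generated by $M$ and by all $\varepsilon_{il}$ and $F_l^g$ with $l\ne j$. These sets $F_l^g$ are functions of $M$, column $l$ and independent randomness, so they carry no further information about column $j$. Given $\mathcal G$, the signs $\varepsilon_{ij}$ with $i\notin\mathcal T$ are independent. Those equal to zero are known from $M$, and we remove them from the groups.

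For the others, let $x_i^{+1}$ and $x_i^{-1}$ be $X_i$ with its $j$th entry replaced by the larger and the smaller member of the pair. Then
\[
\rho_i(\xi):=\Pr(\varepsilon_{ij}=\xi\mid\mathcal G)\propto\ell_i(x_i^{\xi o_i},Y_i),\qquad \xi=\pm1 .
\]
Since $j$ is non-crossing, $\rho_i(\sigma_j)\ge\rho_i(-\sigma_j)$ for every such $i$.

Consider one group $G$, of size $m$. Fix $F\subset G$ of size $h>0$, and signs $(t_i)_{i\in G\setminus F}$ that sum to zero. Given $\mathcal G$, the probability that $F$ is the hidden set, the visible signs are $(t_i)$, and the common hidden sign is $\xi$ equals
\[
\binom{(m+h)/2}{h}^{-1}\prod_{i\in G\setminus F}\rho_i(t_i)\prod_{i\in F}\rho_i(\xi).
\]
Only the last product depends on $\xi$, and it is at least as large at $\xi=\sigma_j$ as at $\xi=-\sigma_j$.

The two groups are disjoint. Hence, given $\mathcal G$ and $\mathcal D$, the signs $\xi^g=\sign A_j^g$ are independent, and each satisfies $\sigma_j\E[\xi^g\mid\mathcal G,\mathcal D]\ge0$. This includes an empty hidden set, for which $\xi^g=0$. It follows that $\E[\xi^1\xi^2\mid\mathcal G,\mathcal D]\ge0$. Finally, $W_j=-\xi^1\xi^2T_j$, while $T_j$ and $W_{-j}$ are determined by $\mathcal G$ and $\mathcal D$. \qed

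\subsection{Proof of Theorem~\ref{thm:fdr}}

We follow the leave-one-out argument of \cite{bcs}. Let $\tau_j$ be the threshold \eqref{eq:tau} computed after replacing $W_j$ by $|W_j|$, and put $N_j=1+\#\{l\ne j:W_l\le-\tau_j\}$. Since $|W_j|$ is determined by $\mathcal D$, both are functions of $(\mathcal D,W_{-j})$. If $W_j>0$ then $\tau_j=\tau$. By \eqref{eq:tau} and then Lemma~\ref{lem:coin},
\[
\E\left[\frac{|\hat S\setminus\mathcal C|}{|\hat S|\vee1}\right]
\le q\sum_{j\notin\mathcal C}\E\left[\frac{\one\{W_j>0,\ |W_j|\ge\tau_j\}}{N_j}\right]
\le q\,\E\left[\sum_{j\in B}\frac1{N_j}\right],
\]
where $B=\{j:W_j\le-\tau_j\}$.

Take $j,l\in B$ with $\tau_j\le\tau_l$. Both $W_j$ and $W_l$ are at most $-\tau_j$. Flipping either one therefore gives the same two counts in \eqref{eq:tau} at $t=\tau_j$, and so $\tau_l\le\tau_j$. Thus all members of $B$ share one threshold. This gives $N_j\ge|B|$ for $j\in B$, and the last sum is at most one. \qed

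\subsection{Proof of Theorem~\ref{thm:id}}

a) Choose a positive conditional mass function $f'(y\mid x)$ that depends on exactly the coordinates in $\mathcal C$. For example, let one value of $y$ have log-odds $\sum_{j\in\mathcal C}x_j$, and let the others share the remaining mass equally. Put $s'=c\,\ell/f'$, with $c>0$ small enough that $s'\le1$. The pair $(f',s')$ produces the sample law $\law$, and its null set is the complement of $\mathcal C$. For $j\notin\mathcal C$, the function $s'$ inherits monotonicity in $x_j$ from $\ell$, so Assumption~\ref{as:mono} holds. FDR control for $(f',s')$ is exactly \eqref{eq:fdr}.

b) Generate each knockoff by choosing one coordinate uniformly and resampling it from its conditional law under $\prob_X$. A swap then either does nothing or exchanges $X$ with $\tilde X$, so these knockoffs are valid by reversibility.

Train on half of the sample. Let $\hat\ell(x,y)$ be the training frequency of $(x,y)$ divided by $\prob_X(x)$, so that $\max|\hat\ell-\ell|=O_P(n^{-1/2})$. A \emph{$j$-edge} is a triple $(x,x',y)$ with $x_{-j}=x'_{-j}$ and $x_j<x_j'$. Its increment is $\ell(x',y)-\ell(x,y)$. Variable $j$ crosses exactly when it has increments of both signs.

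Suppose the largest estimated increment for $j$ exceeds $n^{-1/4}$ and the smallest is below $-n^{-1/4}$. Then put $T_j=1$, and for each of these two edges form the group of non-training observations with $Y_i=y$ and $\{X_i,\tilde X_i\}=\{x,x'\}$. The two groups are disjoint and determined by $M$. Otherwise put $T_j=0$ and leave the groups empty.

With probability tending to one, $T_j=\one\{j\in\mathcal C\}$ for all $j$, and the chosen edges have true increments of the estimated signs. An observation falls in a given group with fixed positive probability, and there $\varepsilon_{ij}=1$ has odds $\ell(x',y)/\ell(x,y)$. By the law of large numbers, $A_j^1A_j^2<0$ for all $j\in\mathcal C$ with probability tending to one. On these events $W_j=\one\{j\in\mathcal C\}$, and \eqref{eq:tau} selects $\mathcal C$ if $|\mathcal C|\ge1/q$. \qed

\subsection{Moment estimates for Theorem~\ref{thm:minimax}}

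From here on, all bounds are uniform in $s$, and $C$ denotes constants that do not depend on $p$. The symbols $\E_0$ and $\|\cdot\|_m$ refer to $\prob_X\otimes\lambda$, and $\|\beta\|$ is the Euclidean norm. Write $\eta=\beta^\top X$ and $e_\beta=\exp\{Y\eta-\psi(\eta)\}$.

We have $\psi(0)=\psi'(0)=0$ and $0\le\psi''\le C$. Thus $Y$ is sub-Gaussian under $\lambda$, and $|\psi'(t)|\le C|t|$. By Hoeffding's lemma, $\eta$ is sub-Gaussian with scale $O(\|\beta\|)$. For fixed $m\ge1$ and small $\|\beta\|$, it follows that $\E_0e_\beta^m\le\E_0e^{\psi(m\eta)}\le2$. The inequality $|e^v-1|\le|v|(1+e^v)$ and H\"older's inequality now give
\begin{equation}\label{eq:e}
\|e_\beta-1\|_m=O(\|\beta\|).
\end{equation}

The sample law, whose expectation we denote by $\E_\beta$, has density $e_\beta s/\alpha_\beta$, where $\alpha_\beta=\alpha+O(\|\beta\|)$. This density is bounded in each $L^m$, so $\E_\beta e^{|Y|}\le C$. Also $\E_\beta w_g(Y)^2=I_g+O(\|\beta\|)$.

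Since $|\mathcal H_1|/k\to1$ in probability, we may assume $|\mathcal H_1|\le2k$, which gives $\|\beta\|^2\le2kb^2\to0$. We call such $\beta$ \emph{typical}. For a bounded function $u$ with $\E u(X_1)=0$ and a function $w$ of polynomial growth, define
\[
c_j(\beta;u,w)=\E_0[u(X_j)w(Y)e_\beta s]=\alpha_\beta\,\E_\beta[u(X_j)w(Y)] .
\]

\begin{lemma}\label{lem:shift}
Fix $u$ and $w$, and abbreviate $c_j(\beta)=c_j(\beta;u,w)$.
\begin{enumerate}[a)]
\item For typical $\beta$, $\ \sum_jc_j(\beta)^2\le C$ and $\sum_j\{c_j(\beta)-c_j(0)\}^2\le C\|\beta\|^2$.
\item Let $J$ be a uniformly random index. Conditionally on $\beta_J\ne0$,
\[
\E_\beta[u(X_J)w(Y)]=\beta_J\Big\{\E[u(X_1)X_1]\ \frac1\alpha\int y\,w\,s_0\,d\lambda+o_P(1)\Big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) The functions $u(X_j)$ are orthogonal and have equal norms. Apply Bessel's inequality to $we_\beta s$ and to $w(e_\beta-1)s$, and use \eqref{eq:e}.

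b) Let $\beta^\circ$ be $\beta$ with its $J$th entry set to zero, and put $v=\log(e_\beta/e_{\beta^\circ})$. The bound on $\psi'$ gives $\|v\|_m=O(b)$ and $\|v-\beta_JX_JY\|_m=o(b)$. Moreover,
\[
|e_\beta-e_{\beta^\circ}-v|\le|v|\,|e_{\beta^\circ}-1|+v^2(e_\beta+e_{\beta^\circ}),
\]
and the right side is $o(b)$ in $L^2$. Therefore
\begin{equation}\label{eq:expand}
c_J(\beta)=c_J(\beta^\circ)+\beta_J\E_0[u(X_J)X_J\,Yw(Y)\,s]+o(b).
\end{equation}

Without any conditioning on $\beta_J$, part a) gives $c_J(\beta)=O_P(p^{-1/2})$, which is $o_P(b)$ because $n\le p$. This remains true given $\beta_J=0$, an event whose probability tends to one. The law of $(J,\beta^\circ)$ given $\beta_J\ne0$ equals that of $(J,\beta)$ given $\beta_J=0$. Hence $c_J(\beta^\circ)=o_P(b)$.

The expectation in \eqref{eq:expand} equals $\E[u(X_1)X_1]\int yws_0\,d\lambda+c_J(0;\tilde u,\tilde w)$, where $\tilde u(x)=u(x)x-\E[u(X_1)X_1]$ and $\tilde w(y)=yw(y)$. The last term is $o_P(1)$ by part a). Divide by $\alpha_\beta$ to conclude.
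\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax}: achievability}

Put $\delta=(\log p)^{1/4}n^{-1/2}$, and abbreviate $c_j^g(\beta)=c_j(\beta;u,w_g)$ for $u(x)=x$. For part b) we use the scores \eqref{eq:score}. For part a), where $s$ and hence $c_j^g(0)$ are known, we use the same filter with
\begin{equation}\label{eq:oracle}
T_j=p^{-1}e^{U_j/2}\ \one\Big\{V_j\ge\sqrt{\log p},\ \max_g|c_j^g(0)|\le\delta\Big\}.
\end{equation}
Both filters control the FDR by Theorem~\ref{thm:fdr}. Choose $\zeta>0$ such that $rI>1-\kappa+2\zeta$ and, for part b), also $rI_{\min}>\nu-\kappa+2\zeta$. Put $t=p^{-\kappa+\zeta}$.

Define $\bar Z_j^g=(nI_g)^{-1/2}\sum_{i\in\mathcal T}X_{ij}w_g(Y_i)$, and form $\bar U_j,\bar V_j$ from these as before. By Chebyshev's inequality, $Z_j^g=(1+o_P(1))\bar Z_j^g$, with a factor that does not depend on $j$.

\paragraph{Non-null variables.} Condition on $\beta_J\ne0$. We have $\int yw_1s_0\,d\lambda=\alpha I_1$ and $\int yw_2s_0\,d\lambda=-\alpha I_2$. Given a typical $\beta$, each $\bar Z_J^g$ has bounded variance. Lemma~\ref{lem:shift}b) therefore gives
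\[
\frac{(Z_J^1,Z_J^2)}{\sqrt{2r\log p}}=\sign(\beta_J)\big(\sqrt{I_1},-\sqrt{I_2}\big)+o_P(1).
\]
Thus $U_J/(2\log p)\to rI$ and $V_J/(2\log p)\to rI_{\min}$ in probability. By Lemma~\ref{lem:shift}a), only $O(\delta^{-2})=o(p)$ indices violate the last condition in \eqref{eq:oracle}. In both parts, $T_J\ge t$ with probability tending to one.

Next let $u(x)=\E\sign(x-X_1)$. Then $\E u(X_1)=0$ and $\E[u(X_1)X_1]=\E|X_1-\tilde X_1|/2>0$. Apply Lemma~\ref{lem:shift}b) with $w=\one\{y>0\}$ and $w=\one\{y<0\}$. Given $J$ and $\beta$, the sums $A_J^1$ and $A_J^2$ have means $n'\beta_J(a_1+o_P(1))$ and $-n'\beta_J(a_2+o_P(1))$, for constants $a_1,a_2>0$. Their variances are at most $n'$, and $n'b^2\to\infty$. So their signs differ with probability tending to one. By Markov's inequality, all but $o_P(k)$ non-null variables have $W_j\ge t$.

\paragraph{Null variables.} Fix a typical $\beta$. We show that only $o_P(k)$ null variables have $T_j\ge t$.

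Apply Lemma~\ref{lem:shift}a) with $u(x)=x^2-1$ and $w=w_g^2$. Apart from $O(\log^2p)=o(k)$ indices, which we set aside, it gives $\E_\beta[X_j^2w_g^2]=I_g+o(1)$ uniformly in $j$. Since $w_1w_2=0$, for any unit vector $d\in\mathbb R^2$ the variable $X_j\sum_gd_gw_g(Y)/\sqrt{I_g}$ has variance at most $1+o(1)$. It also has a uniformly bounded exponential moment. Bernstein's inequality yields
\begin{equation}\label{eq:bern}
\Pr\{d^\top(\bar Z_j-\E\bar Z_j)\ge z\}\le e^{-(1-o(1))z^2/2},
\end{equation}
uniformly in $j$, $d$ and $0\le z\le C\sqrt{\log p}$.

Call a null $j$ \emph{quiet} if $\max_g|c_j^g(\beta)|\le2\delta$, and \emph{loud} otherwise. On an event of probability tending to one, every $j$ with $T_j\ge t$ satisfies
\begin{equation}\label{eq:U}
\bar U_j\ge2(1-\kappa+\zeta/2)\log p
\end{equation}
and $\bar V_j\ge z_*^2$. Here $z_*^2=2(\nu-\kappa+\zeta/2)\log p$ in part b), and $z_*^2=\sqrt{\log p}/2$ in part a).

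For a quiet $j$, we have $\|\E\bar Z_j\|=O((\log p)^{1/4})$. Apply \eqref{eq:bern} on a sufficiently fine fixed net of directions. For large $p$, the event \eqref{eq:U} then has probability at most $p^{-(1-\kappa+\zeta/4)}$. The expected number of quiet variables satisfying it is $o(k)$.

For any null $j$, the function $e_\beta$ does not involve $X_j$. Under $\prob_X\otimes\lambda$ and given $(X_{-j},Y)$, the covariance of $X_j$ with $\sigma_js$ is nonnegative, since both are nondecreasing in $X_j$. Hence $\sigma_j\E\bar Z_j^g\ge0$ for both $g$. If $\bar V_j\ge z_*^2$, one coordinate satisfies $\sigma_j\bar Z_j^g\le-z_*$. By \eqref{eq:bern},
\[
\Pr(\bar V_j\ge z_*^2)\le2e^{-(1-o(1))z_*^2/2}.
\]
It remains to count the loud variables, which we do with Lemma~\ref{lem:shift}a).
\begin{itemize}
\item In part b), there are $O(\delta^{-2})=O(n)$ of them. Their expected contribution is $O(np^{-(\nu-\kappa+\zeta/4)})=o(k)$.
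\item In part a), a loud variable with $T_j>0$ has $|c_j^g(\beta)-c_j^g(0)|>\delta$ for some $g$. There are $O(\|\beta\|^2/\delta^2)=O(k\sqrt{\log p})$ such variables. Their expected contribution is $O(k\sqrt{\log p}\,e^{-\sqrt{\log p}/5})=o(k)$.
\end{itemize}

\paragraph{The threshold.} We have shown that $(1-o_P(1))k$ non-null variables have $W_j\ge t$, and that $o_P(k)$ variables in all have $W_j\le-t$. With probability tending to one, the smallest $|W_j|$ that is at least $t$ satisfies the inequality in \eqref{eq:tau}. Every variable with $W_j\ge t$ is then selected, so the power tends to one. \qed

\subsection{Proof of Theorem~\ref{thm:minimax}: impossibility}

\paragraph{The selection mechanisms.} Choose $\theta\in(0,1)$ with $(1+\theta)\sup s_0\le1-\theta$, and let $R(t)=1+\theta\tanh(t/\theta)$. Both $R$ and $\log R$ are increasing, have bounded first and second derivatives, and have derivative one at zero. For a function $a(y)$ with $|a(y)|\le|y|$ and for $\gamma\in\mathbb R^p$, define
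\[
s_\gamma(x,y)=s_0(y)\,\frac{R(a(y)\gamma^\top x)}{d_\gamma(y)},\qquad d_\gamma(y)=\E\,R(a(y)\gamma^\top X).
\]
Then $s_\gamma\in\mathcal S$, and $s_\gamma\in\mathcal S_{\rm mon}$ if $a$ does not change sign. Put $\Delta=\alpha^{-1}\int(y-a)^2s_0\,d\lambda$. We make three choices:
\begin{center}
\begin{tabular}{llll}
Case & $a(y)$ & $\Delta$ & $\mu_0$\\ \hline
$r<r_0$ & $0$ & $I$ & $1$\\
$r<(\nu-\kappa)/I_{\min}$ & $w_1(y)$ if $I_2\le I_1$, and $-w_2(y)$ otherwise & $I_{\min}$ & $\nu$\\
part c) & $y$ & $0$ & $\nu$
\end{tabular}
\end{center}
In the first case $s_\gamma=s_0$ for all $\gamma$, so revealing $s$ gives no information. This case covers part a), and the first two together cover part b).

In each case $\kappa+r\Delta<\mu_0$. Pick $\mu$ and $\zeta>0$ with $\kappa+r\Delta+\zeta<\mu<\mu_0$, and put $N=p^\mu$. Draw the $\gamma_j$ independently of one another and of $\beta$, equal to $b$ and $-b$ with probability $N/(2p)$ each and zero otherwise. Then either $a=0$ or $\|\gamma\|\to0$ in probability.

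\paragraph{A signal and its imitation.} Fix $j$ and $\sigma=\pm1$. Let $\beta^\circ,\gamma^\circ$ be $\beta,\gamma$ with their $j$th entries set to zero. Condition on them, restricting to an event of probability tending to one on which $\|\beta^\circ\|=o(1)$ and, unless $a=0$, $\|\gamma^\circ\|=o(1)$.

Let $\law_1$ be the law of one observation when $(\beta_j,\gamma_j)=(\sigma b,0)$, and $\law_2$ its law when $(\beta_j,\gamma_j)=(0,\sigma b)$. Write $\eta^\circ=\beta^{\circ\top}x$ and $\xi=\gamma^{\circ\top}x$, and let $\gamma'$ be $\gamma^\circ$ with $j$th entry $\sigma b$. Then $d\law_1/d\law_2\propto e^h$, where
\[
h=\sigma bx_jy-\{\psi(\eta^\circ+\sigma bx_j)-\psi(\eta^\circ)\}-\log\frac{R(a\xi+\sigma bax_j)}{R(a\xi)}+\log\frac{d_{\gamma'}(y)}{d_{\gamma^\circ}(y)} .
\]
The last term is $O(b|a|)$. It is also $O(b^2a^2)$, because $X_j$ has mean zero and is independent of $\gamma^{\circ\top}X$. Taylor expansion of the other terms gives
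\[
|h|\le Cb(1+|y|+|\eta^\circ|),\qquad |h-\sigma bx_j(y-a)|\le Cb\{|\eta^\circ|+b+a^2(|\xi|+b)\}.
\]

The density of $\law_1$ converges to $s_0/\alpha$ in $L^2$, by \eqref{eq:e} and the bound $|s_{\gamma^\circ}-s_0|\le C|a|(|\xi|+\|\gamma^\circ\|)$. Writing $\E_1$ for expectation under $\law_1$, H\"older's inequality gives $\E_1h^2=b^2(\Delta+o(1))$ and $\E_1[|h|^3e^{|h|}]=O(b^3)$. Now $\log(d\law_1/d\law_2)=h+\log\E_1e^{-h}$. Under $\law_1$ this has variance $O(b^2)$, and its mean is at most
\[
\E_1[e^{-h}-1+h]=\tfrac12b^2(\Delta+o(1)).
\]
Let $\Lambda_j^\sigma$ be the likelihood ratio of the $n$ observations, and put $K=p^{r\Delta+\zeta}$. Since $nb^2/2=r\log p$, Chebyshev's inequality shows that $\Lambda_j^\sigma\le K$ with probability tending to one under $\law_1$, uniformly in $j$ and $\sigma$.

\paragraph{Power cannot exceed the FDR.} Take any procedure, and put $\chi_j=\one\{j\in\hat S\}/(|\hat S|\vee k)$. Then $\chi_j\le1/k$ and $\sum_j\chi_j\le1$. For large $p$, the prior odds of $(\beta_j,\gamma_j)=(\sigma b,0)$ against $(0,\sigma b)$ are at most $2k/N$. A change of measure, conditionally on the other coordinates of $\beta$ and $\gamma$, gives
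\[
\sum_{j,\sigma}\E\big[\chi_j\one\{(\beta_j,\gamma_j)=(\sigma b,0),\ \Lambda_j^\sigma\le K\}\big]
\le\frac{2kK}{N}\sum_{j,\sigma}\E\big[\chi_j\one\{(\beta_j,\gamma_j)=(0,\sigma b)\}\big]\le\frac{2kK}{N}\to0 .
\]
The non-null variables not counted on the left have $\gamma_j\ne0$ or $\Lambda_j^\sigma>K$, and their expected number is $o(k)$. Hence $Q=|\hat S\cap\mathcal H_1|/(|\hat S|\vee k)$ tends to zero in mean.

Suppose $\mathcal H_1$ is nonempty. If $|\hat S|\le k$, the fraction of signals found is $Qk/|\mathcal H_1|$. If $|\hat S|>k$, the false discovery proportion is $1-Q$. In both cases,
\[
\frac{|\hat S\cap\mathcal H_1|}{|\mathcal H_1|}-\frac{|\hat S\setminus\mathcal H_1|}{|\hat S|\vee1}\le Q\max\{1,k/|\mathcal H_1|\}=o_P(1).
\]
The left side is at most one. So the average over $\gamma$ of $\mathrm{Power}(s_\gamma)-\mathrm{FDR}(s_\gamma)$ is at most $o(1)$, and the same is true of the infimum over $s$. \qed

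\end{document}
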